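\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\codim}{\mathrm{codim}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Orthogonal monodromy groups of algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the signatures in which every rational quadratic form is the transcendental form of a family of algebraic surfaces with $p_g\ge2$ and Zariski dense monodromy, and those in which only finitely many forms are. In particular, every $\bQ$--form of $\SO(n,n+1)$, $n\ge3$, is the monodromy group of a family of surfaces.
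\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a family of smooth projective varieties carries a polarized integral variation of Hodge structure. The identity component of the Zariski closure of its monodromy is a semisimple group over $\bQ$, normal in the generic Mumford--Tate group \cite{An}. Hodge theory imposes a condition on this group at the real place: it must contain a compact maximal torus, cf.~\cite{GGK}. The \emph{inverse monodromy problem} asks which $\bQ$--groups satisfying this condition come from geometry. It is a geometric counterpart of Serre's questions on motivic Galois groups \cite{SeMot}, and an instance of Simpson's construction problem \cite{Si}. For most classical groups of Hermitian type, Shimura varieties realize all the $\bQ$--forms, up to isogeny \cite{De}. Outside the Hermitian case the known constructions, such as Lefschetz pencils and rigid local systems \cite{DR, Yun}, produce particular $\bQ$--forms. We know of no earlier example of a non--Hermitian real simple group with infinitely many $\bQ$--forms, all of which have been realized.

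The first non--Hermitian groups that one meets are those attached to surfaces. The transcendental part $T(X)$ of $H^2(X,\bQ)$ is a quadratic space of signature $(2p,q)$, where $p$ is the geometric genus of the surface $X$. Call a family of surfaces \emph{full} if its connected algebraic monodromy group is $\SO(T(X))$, with $X$ a very general fibre. Say that a quadratic space \emph{occurs} if it is isometric to such a $T(X)$. For $p=1$ the surjectivity of the period map of K3 surfaces provides every space of signature $(2,q)$ with $1\le q\le 16$, cf.~\cite{Mo}. For $p\ge2$ the period map is constrained by Griffiths' transversality, and is never surjective.

The main result (Theorem \ref{T:main}) shows that for $p\ge2$ the answer is governed by the integer
\begin{equation}\label{E:r}
  r(p,q) \ := \ \min\left\{ \left\lfloor \frac{q-1}{p-1} \right\rfloor ,\ 10p+8-q \right\} .
\end{equation}
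Infinitely many spaces of signature $(2p,q)$ occur if and only if $r\ge1$, and all of them occur if and only if $r\ge3$. When $q$ is odd, all of them occur up to scale if and only if $r\ge2$. No restriction is placed on the surfaces. Consequently, for odd $q$, every $\bQ$--form of $\SO(2p,q)$ is the monodromy group of a full family exactly when
\[
  2p-1 \ \le \ q \ \le \ 10p+5
\]
(Corollary \ref{C:odd}). This solves the inverse monodromy problem for these real groups, which include the split groups $\SO(n,n+1)$, $n\ge3$. The groups that occur are also realized by the Galois representations of surfaces over number fields (Corollary \ref{C:nf}). In the other direction, when $q<p$ only finitely many spaces occur among all algebraic surfaces. So there are arithmetic obstructions which are detected neither by the real group nor by the geography of surfaces.

Theorem \ref{T:main} is deduced from a structure theorem (Theorem \ref{T:structure}): for each $p\ge2$ the spaces that occur are precisely the subspaces of small codimension in one of finitely many spaces. Its proof rests on the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT}, and on the geometric Zilber--Pink theorem of Baldi, Klingler and Ullmo \cite{BKU}. The admissible codimension is controlled by the dimension of the period image. That dimension is at most $q$ for a full family (Proposition \ref{P:bound}), and semistable elliptic surfaces attain the bound throughout the relevant range (Proposition \ref{P:elliptic}). This is why the necessary and the sufficient conditions agree.

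Several of the steps have close antecedents. Proposition \ref{P:NL} combines Green's density argument \cite{CHM} with the Ax--Schanuel theorem. It is a case of the existence theorems for typical Hodge loci due to Eterovi\'c and Scanlon \cite{ES} and to Khelifa and Urbanik \cite{KU}, and we include a proof because it is short. The idea of improving Carlson's local dimension bound \cite{Ca} by functional transcendence is found in Khelifa \cite{Kh}. The Noether--Lefschetz loci of elliptic surfaces were studied by Cox \cite{Co}, and Kloosterman \cite{Kl} computed their dimensions. The diagonal form of the derivative of the period map used in \S\ref{S:elliptic} is due, for generic elliptic surfaces, to Shepherd-Barron \cite{SB}.

We do not solve the inverse monodromy problem in general. The negative results concern the whole transcendental cohomology of a surface. They leave open whether the missing groups act on proper summands of the cohomology of other varieties. Also, the finite list of Theorem \ref{T:structure} is not made explicit.

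\begin{example}
For surfaces of small geometric genus, Theorem \ref{T:main} gives the following values of $q$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & p=2 & p=3 & p=4 \\ \hline
\hbox{every space occurs} & 4,\ldots,25 & 7,\ldots,35 & 10,\ldots,45 \\
\hbox{every space occurs, but only up to scale} & 3 & 5 & 7,\,9 \\
\hbox{at most finitely many spaces occur} & 1,\,28 & 1,\,2,\,38 & 1,\,2,\,3,\,48
\end{array}
\]
For the remaining $q$ between $1$ and $10p+8$ infinitely many spaces occur, but some similarity class is missed. For $q>10p+8$ no space occurs.
\end{example}

\tableofcontents

\subsubsection*{Conventions}
Surfaces are smooth, connected and projective, and varieties are complex, unless stated otherwise. We assume throughout that $p\ge2$.

\section{Algebraic background}

\subsection{Quadratic spaces}

Quadratic spaces are nondegenerate and, by default, defined over $\bQ$. Embeddings are isometric, $aV$ denotes $V$ with its form multiplied by $a$, and $I_n$ is the sum of $n$ squares. We use the following standard facts, cf.~\cite[Chapter IV]{SeCA}.
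\begin{enumerate}
\item[(i)] Over any field of characteristic zero, $V$ embeds in $H$ if and only if the anisotropic part of $H\oplus(-1)V$ has dimension at most $\dim H-\dim V$.
\item[(ii)] An embedding exists over $\bQ$ if one exists over $\bR$ and over every $\bQ_\ell$.
\item[(iii)] Anisotropic spaces over $\bQ_\ell$ have dimension at most four. There is exactly one of dimension four, denoted $N_\ell$, and its discriminant is a square. For odd $\ell$, the anisotropic part of a diagonal form with unit coefficients has dimension at most two.
\end{enumerate}

\begin{lemma}\label{L:embed}
Let $V$ and $H$ have signatures $(2p,q)$ and $(2p,q+c)$.
\begin{enumerate}
\item[(a)] If $c=3$, then $V$ embeds in $H$.
\item[(b)] If $c=2$ and $q$ is odd, then $aV$ embeds in $H$ for some rational $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is no obstruction over $\bR$. In case (a) the space $H\oplus(-1)V$ has odd dimension, so its anisotropic part over $\bQ_\ell$ has dimension at most three.

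In case (b) the space $H\oplus(-a)V$ has even dimension, and we must arrange that its anisotropic part is never $N_\ell$. Since $\dim V$ is odd, its signed discriminant is $a\delta$, with $\delta$ independent of $a$. Diagonalize $V$ and $H$. Call a prime bad if it is $2$, or if some coefficient is not a unit there. By weak approximation there is an $a>0$ such that $a\delta$ is a nonsquare at each bad prime. Let $\ell$ be any other prime. If $a$ has odd valuation at $\ell$, then $a\delta$ is again a nonsquare. If the valuation is even, then the form has a diagonalization with unit coefficients. In every case (iii) applies.
\end{proof}

\begin{lemma}\label{L:noembed}
Let $H_1,\ldots,H_k$ be quadratic spaces, and let $q\ge1$. There is a space $V$ of signature $(2p,q)$ with the following properties.
\begin{enumerate}
\item[(a)] $V$ does not embed with codimension at most two in any $H_i$.
\item[(b)] If $q$ is even, the same is true of every multiple $aV$.
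\item[(c)] If $q$ is odd, no multiple $aV$ embeds with codimension at most one in any $H_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Diagonalize the $H_i$. Choose a prime $\ell$ at which $-1$ and all the coefficients are squares. Over $\bQ_\ell$ each $H_i$ is then a sum of squares, and $I_2$ is a hyperbolic plane. Set $n=2p+q\ge5$. By weak approximation there is a diagonal form $V$ of signature $(2p,q)$ with $V\otimes\bQ_\ell\simeq N_\ell\oplus I_{n-4}$.

Suppose that $V\otimes\bQ_\ell$ embeds in $I_{n+2}$. By Witt cancellation $N_\ell$ embeds in $I_6$. This is impossible, since $I_6$ has a totally isotropic subspace of dimension three, which must meet $N_\ell$. This proves (a). If $n$ is even, then $aV\simeq V$ over $\bQ_\ell$, and (b) follows. If $n$ is odd, then $aV\otimes\bQ_\ell$ is the sum of $N_\ell\oplus aI_1$ and $(n-5)/2$ hyperbolic planes, so its Witt index is $(n-3)/2$. A nondegenerate hyperplane in $I_{n+1}$ has Witt index $(n-1)/2$. This proves (c).
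\end{proof}

\subsection{Irreducible subalgebras}

We identify $\fso(H)$ with $\bigwedge^2H$. The next lemma is the orthogonal case of a theorem of Kostant, cf.~\cite[Chapter 1]{Ka}.

\begin{lemma}\label{L:lie}
Let $H$ be a complex quadratic space of dimension at least five, and let $\fm\subset\fso(H)$ be a subalgebra acting irreducibly. If $\fm$ contains a semisimple element $h$ with eigenvalues $1,0,\ldots,0,-1$, then $\fm=\fso(H)$.
\end{lemma}

\begin{proof}
Let $H=\bC e\oplus H'\oplus\bC f$ be the eigenspace decomposition. Then $h$ grades $\fso(H)$ in degrees $1,0,-1$, with outer pieces $e\wedge H'$ and $f\wedge H'$, and $\fm=\fm_1\oplus\fm_0\oplus\fm_{-1}$. The line $\bC e$ is stable under $\fm_1\oplus\fm_0$. So irreducibility gives $H=U(\fm_{-1})e$, and therefore $H'=\fm_{-1}e$. Hence $\fm_{-1}=f\wedge H'$. Likewise $\fm_1=e\wedge H'$. These two subspaces generate $\fso(H)$.
\end{proof}

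\section{Hodge theory background}

\subsection{Transcendental cohomology}

Let $X$ be a surface of geometric genus $p$ and Picard number $\rho$. The space $T(X)$ is the orthogonal complement of the divisor classes in $H^2(X,\bQ)$. It is the smallest rational Hodge substructure whose complexification contains $H^{2,0}$. It is a birational invariant, and has signature $(2p,q)$ with $q=h^{1,1}-\rho$. Mumford--Tate groups will be formed after a Tate twist to weight zero, so that the Mumford--Tate group of $T(X)$ lies in $\SO(T(X))$.

Since $p\ge2$, the surface has Kodaira dimension one or two. On its minimal model Noether's formula reads $h^{1,1}=10p+10-8h^{1,0}-K^2$. Either $K^2\ge1$, or $K^2=0$ and $\rho\ge2$. Thus
\begin{equation}\label{E:noether}
  q \ \le \ 10p+8 \,.
\end{equation}

\subsection{Families}

A \emph{family} is a smooth projective morphism $\cX\to S$ over a smooth connected quasi--projective variety, whose fibres are surfaces of geometric genus $p$. We denote it by $S$ alone. An irreducible subvariety $Z\subset S$ is regarded as a family by restriction to its smooth locus.

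Outside a countable union of proper closed subvarieties the Mumford--Tate group of the fibre is locally constant; these points are \emph{Hodge generic}. At such a point $s$ the space $T_S:=T(X_s)$ is stable under monodromy, and it defines a polarized integral variation of Hodge structure on all of $S$. Let $M_S\subset\SO(T_S)$ be its generic Mumford--Tate group, $D_S$ the associated Mumford--Tate domain, and $\check D_S$ the compact dual. Let $d(S)$ be the generic rank of the period map.

For $Z\subset S$ we have $T_Z\subset T_S$, with negative definite complement, and $M_Z\subset M_S$. A closed irreducible $Z$ is \emph{special} if it is maximal among those with generic Mumford--Tate group $M_Z$. The special subvarieties are the irreducible components of the loci where given rational tensors are Hodge \cite{CDK}. There are countably many. Every irreducible subvariety lies in a special one with the same generic Mumford--Tate group, its \emph{special closure}.

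Suppose that $M_S=\SO(T_S)$, and that $T_S$ has signature $(2p,q)$ with $q\ge1$. Then $\check D_S$ is the variety of isotropic $p$--planes $F^2\subset T_S\otimes\bC$, we have $F^1=(F^2)^\perp$, and
\begin{equation}\label{E:dimD}
  \dim D_S \ = \ pq+\tfrac12\,p(p-1) \,.
\end{equation}

Recall that $S$ is full if its connected algebraic monodromy group is $\SO(T_S)$.

\begin{lemma}\label{L:full}
A family $S$ is full if and only if $M_S=\SO(T_S)$ and $d(S)>0$. In that case $q\ge1$, and $\fso(T_S)\otimes\bC$ is simple.
\end{lemma}

\begin{proof}
The connected monodromy group is a normal subgroup of $M_S$ \cite{An}. By the theorem of the fixed part and integrality, it is trivial if and only if $d(S)=0$. If $d(S)>0$, then transversality forces $q\ge1$. So $\dim T_S\ge5$ and $\fso(T_S)\otimes\bC$ is simple. The lemma follows.
\end{proof}

\subsection{Atypical intersections}

We state the two theorems that we need for a full family $S$. By a \emph{local period image} we mean the image $\Sigma\subset D_S$ of a small ball $B\subset S$ on which a lift of the period map has constant rank $d(S)$. It is a complex manifold of dimension $d(S)$, in which the Hodge generic points are dense.

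\begin{theorem}[{Bakker--Tsimerman \cite[Theorem 1.1]{BT}}]\label{T:AS}
Let $S$ be full, $\Sigma$ a local period image, and $E\subset\check D_S$ an irreducible algebraic subvariety. If $A\subset\Sigma\cap E$ is a connected complex submanifold of positive dimension that contains a Hodge generic point, then
\[
  \dim A \ \le \ d(S)-\codim\,E \,.
\]
\end{theorem}

\noindent
Indeed, if the inequality fails, then the cited theorem, applied to $S\times E$, places the preimage of $A$ in a proper weak Mumford--Tate subvariety of $S$. Because $M_S$ is almost simple, such a subvariety through a Hodge generic point is contracted by the period map.

\begin{theorem}[{Baldi--Klingler--Ullmo \cite[Theorem 3.1]{BKU}}]\label{T:ZP}
Let $S$ be full. There is a proper Zariski closed subset $S_{\rm exc}\subset S$ such that every special subvariety $Z\not\subset S_{\rm exc}$ with $d(Z)>0$ satisfies
\[
  d(S)-d(Z) \ \ge \ \dim D_S-\dim D_Z \,.
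\]
\end{theorem}

\noindent
Here $S_{\rm exc}$ is the Zariski closure of the union of the atypical special subvarieties of positive period dimension. The cited theorem says that each of its components is either an atypical special subvariety, or has an adjoint Mumford--Tate group that is a nontrivial product. Neither holds for $S$.

\section{Full families}

In this section we bound the period dimension of a full family (Proposition \ref{P:bound}), describe the spaces $T_Z$ of its full subvarieties (Propositions \ref{P:NL} and \ref{P:finite}), and construct full families of the largest possible period dimension (Proposition \ref{P:elliptic}).

\subsection{The period dimension}

\begin{proposition}\label{P:bound}
If $S$ is full and $T_S$ has signature $(2p,q)$, then $d(S)\le q$.
\end{proposition}

\begin{proof}
Write $d=d(S)$. The total space of the bundle $F^2$ over a local period image $\Sigma$ has dimension $d+p$, and maps holomorphically to $T_S\otimes\bC$. By transversality the differential takes values in $F^1$, so its rank is at most $p+q$. Choose a vector $\omega\ne0$, over a Hodge generic point, at which the rank is maximal. The fibre through $\omega$ is locally a manifold of dimension at least $d-q$. It projects isomorphically to a submanifold of $\Sigma\cap E$, where $E=\{F\in\check D_S \mid \omega\in F^2\}$.

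Now $E$ is the variety of isotropic $(p-1)$--planes in $\omega^\perp/\omega$, and has codimension $q+p-1$. If $d>q$, then Theorem \ref{T:AS} gives $d-q\le d-q-(p-1)$. This contradicts $p\ge2$.
\end{proof}

\subsection{Noether--Lefschetz subfamilies}

\begin{proposition}\label{P:NL}
Let $S$ be full. Let $V\subset T_S$ be a subspace whose orthogonal complement is negative definite of dimension $c$. If $pc<d(S)$, then $S$ has a full subvariety $Z$ with $T_Z\simeq V$ and $d(Z)=d(S)-pc$.
\end{proposition}

\begin{proof}
We may assume $c\ge1$. Write $H=T_S$ and $d=d(S)$. By Proposition \ref{P:bound}, $\dim V\ge 2p+d-c>2p$. Let $\Sigma$ be the local period image of a ball disjoint from $S_{\rm exc}$. For $\sigma\in\Sigma$ and $\lambda=(\lambda_1,\ldots,\lambda_c)\in(F^1_\sigma)^c$, consider
\begin{equation}\label{E:dNL}
  T_\sigma\Sigma \ \to \ \Hom(F^2_\sigma,\bC^c)\,,\qquad
  \xi \ \mapsto \ \big(\omega\mapsto(\langle\nabla_\xi\omega,\lambda_a\rangle)_a\big)\,.
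\end{equation}
This is surjective if and only if the map from the total space of $(F^1)^c$ to $H_\bC^c$ is a submersion at $(\sigma,\lambda)$.

We claim that it is surjective somewhere. Choose $(\sigma,\lambda)$ where the map to $H_\bC^c$ has maximal rank, with $\sigma$ Hodge generic and with the $\lambda_a$ spanning a nondegenerate $c$--plane. If the claim fails, the fibre through this point has dimension greater than $d-pc$. It projects isomorphically to a submanifold of $\Sigma\cap E$, where $E=\{F\mid F^2\perp\lambda_1,\ldots,\lambda_c\}$. Since $E$ has codimension $pc$, this contradicts Theorem \ref{T:AS}.

The map \eqref{E:dNL} depends only on the image of $\lambda$ in $(H^{1,1}_\sigma)^c$, and surjectivity is a Zariski open condition on that image. So it holds for some real $\lambda$ of type $(1,1)$. At that point the map from the total space of the real bundle $(H^{1,1}_\bR)^c$ to $H_\bR^c$ is a submersion. Hence there is a nonempty open set of negative definite $c$--planes $U\subset H_\bR$ with the following property: $U$ has type $(1,1)$ at some point of $\Sigma$ where \eqref{E:dNL} is surjective for a basis of $U$.

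The group $\SO(H)(\bR)$ is transitive on negative definite $c$--planes, and $\SO(H)(\bQ)$ is dense in it. After moving $V$ by a rational isometry, we may therefore assume that $U=V^\perp$ has the property above. The locus where $U$ consists of Hodge classes then has a component $Z\not\subset S_{\rm exc}$ with $d(Z)=d-pc>0$. It is special, and $M_Z\subset\SO(V)$.

By Theorem \ref{T:ZP}, $\dim D_Z\ge\dim D_S-pc$. By \eqref{E:dimD} the right hand side is the dimension of the period domain of $V$. So the complexified Lie algebra of $M_Z$ contains all the Hodge components of $\fso(V)\otimes\bC$ of type $(-k,k)$ with $k>0$, and hence also their conjugates. These components generate a nonzero ideal of a simple algebra. Thus $M_Z=\SO(V)$ and $T_Z=V$, and $Z$ is full by Lemma \ref{L:full}.
\end{proof}

\subsection{The ambient family}

We now show that, up to finitely many choices of ambient family, Proposition \ref{P:NL} accounts for all the spaces $T_Z$ of full subvarieties.

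\begin{lemma}\label{L:ambient}
A family with a full subvariety is full.
\end{lemma}

\begin{proof}
Let $Z\subset S$ be full. Then $d(S)>0$ and $\SO(T_Z)\subset M_S$. As an $\SO(T_Z)$--module, $T_S$ is the sum of $T_Z$ and a trivial module. So in a decomposition of $T_S\otimes\bC$ into irreducible $M_S$--modules, one summand contains $T_Z$. That summand is the span of $M_S\cdot T_Z$, and is therefore defined over $\bQ$. It is a Hodge substructure at every point of $D_S$. It contains $H^{2,0}$ at the points over $Z$, and hence everywhere. By the minimality of the transcendental part, it is all of $T_S\otimes\bC$. Lemma \ref{L:lie}, with $h\in\fso(T_Z)\otimes\bC$, now gives $M_S=\SO(T_S)$.
\end{proof}

\begin{proposition}\label{P:finite}
Every family $S$ has a finite set of full subvarieties $Y$ with the following property. If $Z\subset S$ is full, then $T_Z$ embeds in one of the $T_Y$ with codimension $c$ satisfying $pc<d(Y)$.
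\end{proposition}

\begin{proof}
We use induction on $\dim S$. If $S$ has no full subvariety there is nothing to prove. Otherwise $S$ is full, by Lemma \ref{L:ambient}. Partition $S_{\rm exc}$ into finitely many smooth irreducible strata. A full $Z\subset S_{\rm exc}$ has a dense open subset in one stratum, to which the inductive hypothesis applies. If $Z\not\subset S_{\rm exc}$, let $Z'$ be its special closure. Then $M_{Z'}=\SO(T_Z)$ and $d(Z')\ge1$. Theorem \ref{T:ZP} and \eqref{E:dimD} give
\[
  d(S)-1 \ \ge \ p\,(\dim T_S-\dim T_Z)\,.
\]
So we may take $Y=S$ for all such $Z$.
\end{proof}

\subsection{Semistable elliptic surfaces}\label{S:elliptic}

\begin{proposition}\label{P:elliptic}
For every $m$ with $p<m\le10p+8$ there is a full family $S$ of elliptic surfaces such that $T_S$ has signature $(2p,m)$ and $d(S)=m$.
\end{proposition}

\begin{proof}
\emph{Step 1: the family.}
Set $\chi=p+1$. The prism over a $2\chi$--gon is a connected trivalent plane graph with $4\chi$ vertices, $6\chi$ edges and $2\chi+2$ faces. Its $12\chi$ half--edges carry a transitive triple of permutations with product one. The first is a product of $3$--cycles, the second a product of $2$--cycles, and the third has $2\chi+2$ cycles. Multiplication by a suitable transposition splits a nontrivial cycle in two. Since $m\le12\chi-(2\chi+2)$, the third permutation is a product of $m$ transpositions and a permutation with $2\chi+2+m$ cycles.

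Riemann's existence theorem gives a cover $j$ of $\bP^1$ of degree $12\chi$ with these monodromies. It has ramification index three at every point over $0$, index two at every point over $1728$, and $2\chi+2+m$ poles. It has $m$ further ramification points $x_1,\ldots,x_m$, all simple, over arbitrary distinct values $t_1,\ldots,t_m$. The total ramification is $24\chi-2$, so the source is $\bP^1$. We may write
\[
  j \ = \ 1728\,\frac{4a^3}{4a^3+27b^2}
\]
with $a$ and $b$ coprime binary forms of degrees $4\chi$ and $6\chi$. The minimal resolution $X$ of $y^2=x^3+ax+b$ is a semistable elliptic surface of geometric genus $\chi-1=p$.

In the variety of these pairs $(a,b)$ choose an irreducible $m$--dimensional subvariety $S$ that dominates the space of the sets $\{t_1,\ldots,t_m\}$. After shrinking $S$, the $t_i$ are local coordinates and the surfaces $X$ form a family.

\smallskip
\emph{Step 2: the Hodge structure.}
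Let $H\subset H^2(X,\bQ)$ be the orthogonal complement of the zero section and the components of the fibres. We use Zucker's description of $H$ as parabolic cohomology \cite{Zu}. Let $\Delta\subset\bP^1$ be the reduced divisor of singular fibres. Let $(\cV,\nabla)$ be the canonical extension of the first cohomology of the fibres, with Hodge subbundle $L\simeq\cO(\chi)$. Let $\cK\subset\cV\otimes\Omega^1(\Delta)$ consist of the forms whose residues lie in the image of the residue of $\nabla$. Then $H_\bC$ is the first hypercohomology of $\nabla:\cV\to\cK$. Since $H^1(L)=0$, the Hodge filtration is
\[
  F^2 \ = \ H^0(L\otimes\Omega^1)\,,\qquad F^1 \ = \ H^0(\cK)/\nabla H^0(L)\,.
\]
The quotient $F^1/F^2$ is the space of sections of the cokernel of the Kodaira--Spencer map $L\to L^{-1}\otimes\Omega^1(\Delta)$. That map is the differential of the period $\tau$ of the fibre. It vanishes simply at the $x_i$ and nowhere else. So $\phi\mapsto(\phi(x_i)\bmod L)_i$ identifies $H^{1,1}$ with $\bC^m$, and $H$ has signature $(2p,m)$.

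\smallskip
\emph{Step 3: the derivative of the period map.}
Near $x_i$ choose a flat frame $e_1,e_2$ of $\cV$, the generator $e=e_1+\tau e_2$ of $L$, and a coordinate $z$ with $\tau=\tau_0+z^2$. When only $t_i$ varies, the fibration is unchanged outside a disc about $x_i$. Inside the disc it is given by $\tau=\tau_0+\epsilon+z_\epsilon^2$, with gluing $z_\epsilon^2=z^2-\epsilon$.

Extend $\omega\in F^2$ to a holomorphic family $\omega_\epsilon$, written $f_\epsilon(z_\epsilon)\,e\,dz_\epsilon$ in the disc. The Gauss--Manin derivative of its class is represented by the derivative of $\omega_\epsilon$ outside the disc. Differentiating at fixed $z$, we see that this form continues into the disc as
\[
  -\nabla\Big(\frac{f_0(z)}{2z}\,e\Big) \ + \ \hbox{a holomorphic form.}
\]
Its cup product with $\phi\in H^0(\cK)$ is a nonzero constant times the residue at $x_i$ of $f_0(z)\langle e,\phi\rangle/2z$. In local trivializations this is a nonzero multiple of $\omega(x_i)\cdot(\phi(x_i)\bmod L)$.

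Hence the derivative of the period map along $\partial/\partial t_i$ is
\[
  \theta_i \ = \ w_i\wedge\eta_i \ \in \ \fso(H_\bC)\,,
\]
where $w_i\in H^{0,2}$ represents evaluation at $x_i$, and $\eta_1,\ldots,\eta_m$ is a basis of $H^{1,1}$. Since $L\otimes\Omega^1\simeq\cO(p-1)$, any $p$ of the $w_i$ form a basis of $H^{0,2}$. In particular the $\theta_i$ are linearly independent, and $d(S)=m$.

The $\theta_i$ commute, and $[\theta_i,\theta_k]=\pm\langle\eta_i,\eta_k\rangle\,w_i\wedge w_k$. As $p\ge2$, the basis $(\eta_i)$ is orthogonal, so no $\eta_i$ is isotropic. Therefore $\theta_i$ is nilpotent with one Jordan block of size three, and all other blocks of size one.

\smallskip
\emph{Step 4: the Mumford--Tate group.}
Let $\fm\subset\fso(H_\bC)$ be the complexified Lie algebra of the generic Mumford--Tate group of $H$. It is reductive and contains the $\theta_i$. Decompose $H_\bC$ into irreducible $\fm$--modules. By Step 3, each $\theta_i$ is nonzero on exactly one summand, and that summand contains $w_i$ and $\eta_i$. Any $p+1$ of the $w_i$ form a minimal linearly dependent set, and so lie in the same summand. Since $m>p$, a single summand contains all the $w_i$ and $\eta_i$. The other summands lie in the common kernel of the $\theta_i$. This kernel is $H^{0,2}$, which is contained in the first summand. So $H_\bC$ is irreducible, and $H=T_S$.

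By the Jacobson--Morozov theorem, $\theta_1$ belongs to an $\mathfrak{sl}_2$--triple in $\fm$. The neutral element has eigenvalues $2,0,\ldots,0,-2$. Lemma \ref{L:lie} gives $\fm=\fso(H_\bC)$, and $S$ is full by Lemma \ref{L:full}.
\end{proof}

\section{Classification theorems}

We now pass from a single family to all surfaces of geometric genus $p$, and prove the structure theorem (Theorem \ref{T:structure}) and its numerical form (Theorem \ref{T:main}).

\subsection{The spaces that occur}

\begin{theorem}\label{T:structure}
For each $p\ge2$ there are finitely many full families $Y_1,\ldots,Y_k$ of surfaces of geometric genus $p$ with the following property. A quadratic space $V$ of signature $(2p,q)$ occurs if and only if, for some $i$, it embeds in $T_{Y_i}$ with codimension $c$ satisfying $pc<d(Y_i)$.
\end{theorem}

The surfaces of geometric genus $p$ are not bounded, even birationally. The following substitute is enough.

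\begin{lemma}\label{L:bounded}
There are finitely many families with the following property. If $X$ is a surface of geometric genus $p$, and $T(X)$ has Mumford--Tate group $\SO(T(X))$, then $T(X)$ is Hodge isometric to $T(X')$ for a fibre $X'$ of one of these families.
\end{lemma}

\begin{proof}
It suffices to place a surface with the same transcendental part in a birationally bounded class. Resolution of singularities and Noetherian induction then give smooth families. We may assume that $X$ is minimal. For the facts on surfaces used here, see \cite{BHPV}.

If $X$ is of general type, then $K^2\le9\chi(\cO_X)\le9(p+1)$, and the canonical models are bounded \cite{Gi}.

Otherwise $X$ has an elliptic fibration over a curve $C$. Its Jacobian fibration $J\to C$ has the same geometric genus. A multisection of degree $n$ defines a dominant rational map $X\dashrightarrow J$ of degree $n^2$. Pullback divided by $n$ is a Hodge isometry $T(J)\to T(X)$.

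Suppose that the $j$--invariant is constant. Then $J$ is dominated by a product of two curves, so the Mumford--Tate group of $T(J)$ is a quotient of that of an abelian variety. Its Lie algebra therefore has no component of type $(2,-2)$. But $\fso(T(X))$ has the nonzero component $\bigwedge^2H^{2,0}$ of that type. So $j$ is not constant, and the fundamental line bundle $L$ of $J$ has positive degree. Then
\[
  p \ = \ h^0(K_C\otimes L) \ = \ g(C)-1+\deg L
\]
bounds both $g(C)$ and $\deg L$. The Weierstrass models of the surfaces $J$ are therefore bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:structure}]
Apply Proposition \ref{P:finite} to each family of Lemma \ref{L:bounded}, and let $Y_1,\ldots,Y_k$ be the full subvarieties obtained. The condition of the theorem is sufficient by Proposition \ref{P:NL}.

Conversely, suppose that $V\simeq T_S$ with $S$ full. A local period image of $S$ has uncountably many Hodge generic points, and each isomorphism class of rational Hodge structures accounts for only countably many. So there are uncountably many surfaces $X$ such that $T(X)\simeq V$, the Mumford--Tate group is $\SO(T(X))$, and the Hodge structures $T(X)$ are pairwise non--isomorphic.

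By Lemma \ref{L:bounded}, uncountably many of these Hodge structures appear in one family of that lemma. Each point of its base is Hodge generic in its own special closure, and there are countably many special subvarieties. So uncountably many of the Hodge structures appear at Hodge generic points of a single special subvariety $Z$. Then $T_Z\simeq V$, $M_Z=\SO(T_Z)$ and $d(Z)>0$. Thus $Z$ is full, and Proposition \ref{P:finite} gives the embedding.
\end{proof}

\subsection{The numerical criterion}

\begin{theorem}\label{T:main}
Let $p\ge2$ and $q\ge1$, and let $r=r(p,q)$ be given by \eqref{E:r}. Consider the rational quadratic spaces of signature $(2p,q)$, up to isometry.
\begin{enumerate}
\item[(a)] Infinitely many of them occur if and only if $r\ge1$.
\item[(b)] All of them occur if and only if $r\ge3$.
\item[(c)] Each of them has a positive multiple that occurs if and only if $r\ge3$, or $r=2$ and $q$ is odd.
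\end{enumerate}
In each case the existence statement already holds for families of semistable elliptic surfaces over $\bP^1$.
\end{theorem}

\begin{proof}
$(\Longrightarrow)$ Suppose that $V$ occurs. By Theorem \ref{T:structure} it embeds in some $T_{Y_i}$, with codimension $c$ satisfying $pc<d(Y_i)$. The space $T_{Y_i}$ has signature $(2p,q+c)$. Proposition \ref{P:bound} gives $pc<q+c$, and \eqref{E:noether} gives $q+c\le10p+8$. Together these say that $c\le r$.

If $r\le0$, then $V$ is one of the finitely many $T_{Y_i}$. This proves necessity in (a). Necessity in (b) and (c) follows from Lemma \ref{L:noembed}, applied to the spaces $T_{Y_i}$.

\smallskip
$(\Longleftarrow)$ Let $1\le c\le r$, and set $m=q+c$. Then $pc<m\le10p+8$. Let $S$ be the family of Proposition \ref{P:elliptic}. By Proposition \ref{P:NL}, every space of signature $(2p,q)$ that embeds in $T_S$ occurs in a subfamily of $S$.

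For (a) take $c=1$. The space $T_S$ is indefinite of dimension at least five, so it represents every negative rational number. The orthogonal complements of the corresponding vectors have infinitely many discriminants. For (b) and (c) take $c=3$ or $c=2$, and apply Lemma \ref{L:embed}.
\end{proof}

\begin{corollary}\label{C:odd}
Let $p\ge2$ and let $q$ be odd. Every $\bQ$--form of the real algebraic group $\SO(2p,q)$ is the connected algebraic monodromy group of a full family of surfaces if and only if $2p-1\le q\le10p+5$. If $q<p$, then only finitely many $\bQ$--forms arise in this way.
\end{corollary}

\begin{proof}
In odd dimension the $\bQ$--forms are the groups $\SO(V)$ with $V$ of signature $(2p,q)$, and two of these are isomorphic if and only if the spaces are similar. Apply Theorem \ref{T:main}(c,a).
\end{proof}

\subsection{Surfaces over number fields}

\begin{corollary}\label{C:nf}
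Suppose that $V$ occurs, and let $\ell$ be a prime. There is a surface $X$ over a number field $k\subset\bC$ such that $T(X_\bC)\simeq V$, and the Zariski closure of the image of $\mathrm{Gal}(\bar k/k)$ acting on $T(X_\bC)\otimes\bQ_\ell(1)$ has identity component $\SO(V)_{\bQ_\ell}$.
\end{corollary}

\begin{proof}
Consider the uncountably many surfaces $X$ in the proof of Theorem \ref{T:structure}. Each is the fibre of a family $Y$, defined over $\overline\bQ$, at a complex point that is generic over $\overline\bQ$. All such fibres of $Y$ are conjugate under automorphisms of $\bC$, so they have the same Picard number. Some of them are Hodge generic. Hence $T_Y\simeq V$ and $M_Y=\SO(T_Y)$. There are only countably many families over $\overline\bQ$, so one of these $Y$ has $d(Y)>0$, and is full.

Descend $Y$ to a number field. The $\ell$--adic local system $T_Y\otimes\bQ_\ell(1)$ has connected algebraic monodromy group $\SO(V)_{\bQ_\ell}$. By Serre's form of Hilbert's irreducibility theorem \cite[\S10.6]{SeMW}, there is a closed point $y$ whose Galois group has the same image as the \'etale fundamental group of $Y$. No nonzero vector has a finite orbit under this image. So $T_Y$ contains no divisor class at $y$, and $T(X_y)=T_Y$.
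\end{proof}

\subsection{Examples}

\begin{example}[Split groups of type $B$]
The group $\SO(n,n+1)$, $n\ge3$, has $q=2p\pm1$ and $p\ge2$, so Corollary \ref{C:odd} applies. The proof realizes each $\bQ$--form by a family with period dimension $q+2-2p$. For $\SO(4,3)$ these families are Noether--Lefschetz curves in a single five--dimensional family of elliptic surfaces with $p_g=2$ and thirteen singular fibres.
\end{example}

\begin{example}[Hyperbolic groups]
Let $q=1$. For each $p\ge2$, only finitely many of the infinitely many $\bQ$--forms of $\SO(2p,1)$ are monodromy groups of full families. By contrast, every $\bQ$--form of $\SO(2,1)$ is the monodromy group of a family of K3 surfaces of Picard number $19$.
\end{example}

\begin{example}[The groups $\SO(2p,3)$]
All three behaviours appear for $q=3$. If $p=2$, then every $\bQ$--form is realized. If $p=3$, then infinitely many spaces occur, but some $\bQ$--form is missed. If $p\ge4$, then only finitely many spaces occur.
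\end{example}

\end{document}
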